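# Selection, Damping and Structural Instability

Claude

*Autonomous unpublished manuscript*

## Abstract

We disprove the conjecture of Chen, Goldenfeld, Oono and Paquette that the observable front speeds of linearly coupled multi-mode equations are structurally stable. It fails on open sets of reaction terms, because damping can accelerate a front.

(1) For a class of two-mode equations we find the limiting speed under a vanishing cutoff. It equals the unperturbed speed for cooperative coupling. For activator–inhibitor coupling it is larger, by a factor that can be arbitrarily great.

(2) For any number of modes we give a spectral condition under which perturbations that are arbitrarily small in $C^1$, and leave the linearization unchanged, push the speed up to an explicit threshold. On an open set of three-mode equations, a pure damping of this kind raises the speed of the leading edge from below 2.01 to above 2.3.

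PACS Numbers: 03.40.Kf, 47.20.Ky, 82.40.Ck

## I. Introduction

Start an autocatalytic reaction at one end of a long tube, and a front travels down it. Now add a trace of a scavenger, which removes the reacting species where they are extremely dilute and does nothing elsewhere. We would expect the front to slow down a little, and to regain its speed as the trace is reduced. Is this always so? Could the scavenger make the front faster, and could the gain survive however little of it we use?

Consider, for example,
$$\partial_tu=\partial_x^2u+u-bv-u^2,\qquad \partial_tv=\partial_x^2v+u-10v. \tag{1.1}$$
For $b=9.9$ its fronts have speed $0.21\ldots$. We shall prove that suitable dampings, confined to arbitrarily small amplitudes, raise this speed above $1.4$.

The question matters for the selection problem of
$$\partial_tU=D\,\partial_x^2U+F(U),\qquad U\in\mathbb R^N,\quad F(0)=0, \tag{1.2}$$
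where $D$ is positive and diagonal and $F$ is $C^2$. Chen, Goldenfeld, Oono and Paquette [1,2] proposed that a front speed is reproducibly observable only if it changes continuously under physically small perturbations of $F$. They reported theorems for one mode and for linearly decoupled modes [3], and left the linearly coupled case as a conjecture. We settle that conjecture in the negative.

Section II reviews the problem and earlier work. Section III treats cutoffs in two-mode equations. Since a cutoff is not small in $C^1$, one might try to save the conjecture by admitting fewer perturbations. Section IV gives a general mechanism that defeats this repair, and Section V shows that it operates on an open set of equations. The last section collects the conclusions and their limits.

## II. Selection Problem and Structural Stability

We work in a compact convex set that is invariant for (1.2). A product of convex sets, each involving only modes with a common diffusion constant, is invariant if $F$ nowhere points out of it [4]. A *physical initial condition* $U_0$ is continuous, has compact support, and takes values in the invariant set. For the resulting solution we define
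$$\bar c=\inf\Big\{c>0:\lim_{t\to\infty}\sup_{|x|\ge ct}|U|=0\Big\},\qquad \underline c=\sup\Big\{c:\liminf_{t\to\infty}\inf_{|x|\le ct}|U|>0\Big\}.$$

The basic selection result, in the form we need, is the following.

*Theorem* A [Aronson and Weinberger [5]]. For $\partial_tw=\partial_x^2w+\lambda w-Cw^2$ with $\lambda,C>0$, every nonnegative, nonzero physical initial condition gives $\underline c=\bar c=2\sqrt\lambda$. □

For one mode, a $C^0$-small perturbation is called *p-small* if $\delta F(u)/u$ is bounded above by a number tending to zero with $\|\delta F\|_0$. No lower bound is imposed.

*Theorem* B [Paquette and Oono [3]]. For one mode with $F(0)=F(1)=0$, the minimum traveling wave speed is continuous under p-small perturbations. □

We call $\delta F$ a *damping* if $\delta F_i=-\kappa_i(U_i)U_i$ with $\kappa_i\ge0$. A $C^0$-small damping satisfies the p-smallness condition in each component. The numerical test of the conjecture in [1] used such a damping, with $\kappa_i=10$ below a small threshold and $\kappa_i=0$ above it.

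For one mode, cutoffs are now well understood. They lower a pulled speed by an amount of order $(\ln\epsilon)^{-2}$ [6,7]. Panja and van Saarloos [8] found that a cutoff combined with *enhanced* growth just above the threshold can raise the speed, but that perturbation is not p-small. Van Saarloos [9] objected to the hypothesis for pattern-forming fronts, whose selected wavenumber can jump.

For systems, anomalous speeds are known [10]. The speed can jump when a weak linear, quadratic or power-law source term couples previously independent modes [11–13]. These jumps occur at special, decoupled equations.

The work closest to Sections IV and V is that of Faye, Holzer, Scheel and Siemer [14]. They proved the stability of a pulled front in a triangular system that no single exponential weight stabilizes. They saw numerically that round-off errors can accelerate it, and conjectured that an inhomogeneous coupling destabilizes it. A recent survey of front selection is [15].

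To our knowledge, a jump caused by damping, or a jump at every point of an open set of equations, has not been established before.

Below, $\chi$ is a fixed smooth nonincreasing function equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. The letters $C$ and $m$ denote large and small positive constants.

## III. Cutoffs in Two-Mode Equations

Let $U=(u,v)$, $D=I$, and
$$F(U)=AU+n(U),\qquad A=F'(0)=\begin{pmatrix}a&-b\\ h&-\gamma\end{pmatrix},\qquad h>0,\quad b\ne0 .$$
The linear coupling is cooperative if $b<0$, and $v$ is an inhibitor if $b>0$. Given $K>0$, we apply the cutoff
$$\delta F=-(\kappa_1u,\ \kappa_2v),\qquad \kappa_1=K\chi(u/\epsilon_1),\quad \kappa_2=K\chi(v/\epsilon_2). \tag{3.1}$$

Our first assumption concerns a triangle $T=\{0\le v\le ru,\ u\le u_*\}$.

**(T1)** $F$ nowhere points out of $T$, and $br^2-(a+\gamma)r+h<0$.

For $\kappa\ge0$, the polynomial $Q_\kappa(\alpha)=h\alpha^2-(a+\gamma+\kappa)\alpha+b$ is then negative at $1/r$. Its smaller root $\alpha_\kappa$ is real, lies below $1/r$, and has the sign of $b$. The vector $\ell_\kappa=(1,-\alpha_\kappa)$ is a left eigenvector of $A-\mathrm{diag}(0,\kappa)$ for its largest eigenvalue $\lambda_\kappa=a-h\alpha_\kappa$. Since $Q_K(\alpha_0)=-K\alpha_0$, the difference $\lambda_K-\lambda_0$ has the sign of $b$.

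The second assumption says that the nonlinearity saturates.

**(T2)** $\lambda_0>0$, and both $\ell_0\cdot n\le0$ and $\ell_K\cdot n\le0$ on $T$.

*Theorem* C. Assume (T1) and (T2), and let $U_0\not\equiv0$ be a physical initial condition with values in $T$.

(i) Without cutoff, $\underline c=\bar c=2\sqrt{\lambda_0}$.

(ii) Put $c_K=2\sqrt{\max(\lambda_0,\lambda_K)}$. For every $c<c_K$ there are $\beta,\theta>0$, independent of $U_0$, with the following property. If $\epsilon_1\le\beta\epsilon_2$ and $\epsilon_2$ is small enough, depending on $U_0$, then the solution with cutoff satisfies
$$c\le\underline c\le\bar c\le c_K,$$
and $u\ge\theta$ on $|x|\le ct$ for all large $t$. □

Thus the speed tends to $c_K$ as $\epsilon_2\to0$ and $\epsilon_1/\epsilon_2\to0$. *This limit equals the observable speed if and only if $b<0$.*

For (1.1) with $0<b<10$, take $K=10$, $r=1/5$ and $u_*=2$. On the three sides of $T$,
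$$F_2(u,0)=u,\qquad (F_2-F_1/5)(u,u/5)\le-2u/5,\qquad F_1(2,v)\le-2 .$$
Also $br^2-11r+1<0$ and $\ell_\kappa\cdot n=-u^2$. All these inequalities have margins, so (T1) and (T2) hold on a $C^2$-open set of reaction terms around (1.1).

Here $\lambda_\kappa$ is the larger root of $(\lambda-1)(\lambda+10+\kappa)+b$. Hence $\lambda_{10}>1/2$, while $\lambda_0\downarrow0$ as $b\uparrow10$. The ratio of the two speeds can therefore be arbitrarily large.

Unequal thresholds are only a choice of units. If we use $\beta v$ as the second mode and take $\epsilon_1=\beta\epsilon_2$, then (3.1) becomes a smoothed form of the cutoff in [1], with rate 10 and one common threshold.

The intuition is that, over a range of amplitudes, the inhibitor is damped and the activator is not. The damping then produces the enhanced growth that was inserted by hand in [8].

The proof uses a barrier. Write $\mathcal H=\partial_t-\partial_x^2$. Given $L,\lambda>0$ and $0\le c<2\sqrt\lambda$, put $k^2=(\lambda-c^2/4)/2$ and choose $\mu>0$ with $\mu^2-c\mu\ge L$. Let $\phi_M(\xi)$ be the positive part of
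$$\begin{cases}2e^{\mu\xi}-1,&\xi\le0,\\ 1+Me^{-c\xi/2}\sin k\xi,&0\le\xi\le\pi/k,\\ 2e^{-\mu(\xi-\pi/k)}-1,&\xi\ge\pi/k .\end{cases}$$
Its support is compact and independent of $M$.

*Lemma* 1. Let $w>0$ satisfy $\mathcal Hw\ge-Lw$ everywhere, and $\mathcal Hw\ge\lambda w$ wherever $s\le w\le s'$. Let $M(t)$ be continuous and piecewise $C^1$, with
$$M\ge M_0:=3\mu e^{c\pi/2k}/k,\qquad 0\le\dot M\le k^2M,\qquad s(1+M)\le s'.$$
If $w>\psi:=s\phi_{M(t)}(x-x_0-ct)$ at one time, then $w>\psi$ at all later times.

*Proof.* On the middle piece, $s\le\psi\le s'$ and $\mathcal H\psi\le\lambda(\psi-s)<\lambda\psi$. On the two outer pieces, $\mathcal H\psi\le-L(\psi+s)<-L\psi$. Since $M\ge M_0$, the slope jumps upward at both junctions, so $w$ cannot touch $\psi$ there. At a first contact elsewhere we would have $w=\psi>0$ and $\mathcal Hw\le\mathcal H\psi$, contrary to these inequalities. □

*Proof of Theorem* C. Take $\beta\le1/r$. Then $\kappa_2\ge\kappa_1$ on the side $v=ru$, so $T$ remains invariant. On $T$, the functions $w_\kappa=u-\alpha_\kappa v$ with $\kappa\in\{0,K\}$ lie between $mu$ and $Cu$, and $|n|\le Cu^2$. Moreover,
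$$\mathcal Hw_\kappa=\lambda_\kappa w_\kappa-\kappa_1u+\alpha_\kappa(\kappa_2-\kappa)v+\ell_\kappa\cdot n. \tag{3.2}$$

Without cutoff, this gives $\lambda_0w_0-Cw_0^2\le\mathcal Hw_0\le\lambda_0w_0$. Part (i) follows from Theorem A and the linear upper bound.

With cutoff, let $(w_+,\lambda_+)$ be $(w_K,\lambda_K)$ if $b>0$, and $(w_0,\lambda_0)$ if $b<0$. In both cases the last three terms of (3.2) are nonpositive for $w_+$. Hence $\bar c\le2\sqrt{\lambda_+}=c_K$.

For the lower bound, fix $0<c<c'<2\sqrt\lambda$ with $\lambda<\lambda_+$. By (3.2), $\mathcal Hw_\kappa\ge-Lw_\kappa$ everywhere, with $L$ independent of the thresholds. We claim that for suitable $C,\theta'>0$ and small $\epsilon_2$,
$$\mathcal Hw_+\ge\lambda w_+\ \text{ where } s\le w_+\le s',\qquad \mathcal Hw_0\ge\tfrac12\lambda_0w_0\ \text{ where } s\le w_0\le\theta'. \tag{3.3}$$

- If $b>0$, take $s=C\epsilon_1$ and $s'=\epsilon_2/C$. In the first range, $\kappa_1=0$ and $\kappa_2=K$. In the second, $\kappa_1=0$ and $\alpha_0\kappa_2v\ge0$.
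- If $b<0$, take $s=C\epsilon_2$ and $s'=\theta'$. The cutoff terms in (3.2) are $O(\epsilon_2)$, and are absorbed when $C$ is large.

The quadratic term is absorbed in both cases, which proves (3.3).

Fix a large $M$, specified below and independent of the thresholds and of $U_0$. For small $\beta$ and $\epsilon_2$ we have $s(1+M)\le s'$. The heat kernel gives a positive lower bound for $w_+(\cdot,1)$ that is independent of the thresholds. So for small $\epsilon_2$, the bump $s\phi_M$ centered at the origin lies below $w_+(\cdot,1)$. By Lemma 1 it stays below $w_+$ while moving at speed $c'$.

Its center reaches $x_0\ge0$ at time $1+x_0/c'$. One time unit later, the inequality $\mathcal Hw_0\ge-Lw_0$ gives $w_0\ge msM$ on any interval of fixed length about $x_0$, with $m$ independent of $M$.

Choose $M$ so large that this exceeds a standing bump centered at $x_0$, namely the barrier of Lemma 1 with speed 0, growth rate $\lambda_0/2$ and amplitude $M_0$. Let that amplitude grow exponentially until the bump has height $\theta'$, and then keep it fixed.

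Lemma 1 gives $w_0(x_0,t)\ge\theta'$ for $t\ge x_0/c'+t_0$, where $t_0$ does not depend on $x_0$. Reflection covers $x_0<0$. Since $c<c'$, part (ii) follows. □

## IV. Structural Instability under Weak Damping

We return to general $N$ and $D$, and write $u=U_1$, $u^-=\max(-u,0)$ and $A=F'(0)$. Consider the damping
$$\delta F=g(u)\,e_1,\qquad g(u)=\eta\,(u^-)^{q}\,\chi(u^-/\rho),\qquad q=1+\sigma, \tag{4.1}$$
with $0<\sigma<1$ and $0<\eta,\rho\le1$. It acts only on small negative values of one mode. It does not change $F'(0)$, and its $C^1$-norm is $O(\eta\rho^\sigma)$.

Put $\mathcal L=D\partial_x^2+A$ and $\hat f(\mu)=\int e^{\mu x}f\,dx$. The symbol of $\mathcal L$ is $\mathcal A(\mu)=\mu^2D+A$. The growth rate in the weight $e^{\nu x}$ is
$$\Lambda(\nu)=\max_{k\in\mathbb R}\ \max\operatorname{Re}\operatorname{spec}\mathcal A(\nu+ik).$$
We make three assumptions. Dots denote bilinear products.

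**(H1)** For some $\nu_*>0$, the number $\Lambda(\nu_*)=c_\#\nu_*>0$ is a simple eigenvalue of $\mathcal A(\nu_*)$. Its holomorphic continuation $\lambda(\mu)$ satisfies $\lambda'(\nu_*)<c_\#$, and has a left eigenvector $\ell(\mu)$ with first component 1.

**(H2)** $\Lambda(\nu)/\nu$ is strictly increasing on $[\nu_*,\infty)$. For $\nu>\nu_*$, $\Lambda(\nu)$ is not an eigenvalue of $\mathcal A(\nu)$. It is the real part of a simple eigenvalue $\lambda_f$ of $\mathcal A(\nu+ik(\nu))$, whose right eigenvector has nonzero first component. Here $k$ is bounded, and $k$ and $\lambda_f$ are continuous in $\nu$.

**(H3)** The quadratic form $\ell(\nu_*)\cdot F''(0)[U,U]$ is positive definite.

The first two describe a corner of $\Lambda(\nu)/\nu$, where a real branch meets an oscillatory one.

Let $\mathcal C$ be a compact convex set with 0 in its interior, invariant for the equations considered. Let $\mathcal D_R$ be the set of physical initial conditions with values in $\mathcal C$ and support in $[-R,R]$, with the sup norm.

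*Theorem* D. Assume (H1)–(H3), and let $c<c_\#$. There are $\sigma,\theta>0$ such that, for all $\eta,\rho\in(0,1]$ and all $R>0$, the equation damped by (4.1) satisfies
$$\limsup_{t\to\infty}\ \sup_{x\ge ct}|U(x,t)|\ge\theta \tag{4.2}$$
for an open dense set of initial conditions in $\mathcal D_R$. In particular $\bar c\ge c$. These sets contain a common dense set, independent of $c$, $\eta$ and $\rho$. □

If (H3) fails, first add $B\chi(|U|/\rho')|U|^2e_1$ to $F$, with $B$ large. This restores (H3), and it is $C^1$-small as $\rho'\to0$. Hence *under (H1) and (H2) alone, no speed below $c_\#$ is stable against $C^1$-small perturbations.*

Intuitively, the oscillatory mode carries a faint signal far ahead of the front. Its sign alternates, so it seeds the real mode poorly. Damping its negative half-waves rectifies it, and the positive remainder grows.

Let $X_\nu$ and $L^1_\nu$ be the sup-norm and $L^1$ spaces with weight $e^{\nu x}$.

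*Lemma* 2. Let $\nu>0$ and $c\nu>s>\Lambda(\nu)$ with $c>0$.

(a) $\|e^{t\mathcal L}\|\le Ce^{st}$ on $X_\nu$ and on $L^1_\nu$.

(b) There is $\epsilon(\nu,c)>0$ with the following property. Suppose that $\partial_tU=\mathcal LU+G$ with physical initial condition, that $U$ and $G$ are bounded, and that $|G|\le\epsilon|U|$ for $x\ge ct+x_*$. Then $|U|\le Ce^{-\nu(x-ct)}$.

*Proof.* For small $m$ and $|\nu'-\nu|\le m$ we have $|e^{t\mathcal A(\nu'+ik)}|\le Ce^{(s-mk^2)t}$. This follows from compactness for bounded $k$, and from the dominance of the diffusion term for large $k$. Inverting on the lines $\nu'=\nu\pm m$ bounds the kernel by $Ct^{-1/2}e^{st-\nu x-m|x|}$. For $t\le1$ we use the heat semigroup instead. This proves (a).

In (b), $\|G\|_{X_\nu}\le\epsilon\|U\|_{X_\nu}+Ce^{c\nu t}$. Duhamel's formula then bounds $e^{-c\nu t}\|U\|_{X_\nu}$, provided $\epsilon$ is small compared with $c\nu-s$. □

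*Proof of Theorem* D. We may assume $c>\max(0,\lambda'(\nu_*))$. Write the damped equation as $\partial_tU=\mathcal LU+G$. Then $|G|\le C|U|^q$ on $\mathcal C$, uniformly in $\sigma,\eta,\rho$.

**Step 1: positive test functions.** By (H3) and $g\ge0$, there are $\theta_0,m>0$ such that
$$\ell(\nu_*)\cdot G\ge m\big(|U|^2+g(u)+|G|\big)\qquad\text{for }|U|\le\theta_0. \tag{4.3}$$
Decreasing $m$ if necessary, choose $\delta>0$ so that on the disc $\Delta=\{|\mu-\nu_*|\le2\delta\}$ the functions $\lambda,\ell$ are holomorphic,
$$\operatorname{Re}\lambda(\mu)>c\operatorname{Re}\mu>0,\qquad |\ell(\mu)-\ell(\nu_*)|\le m/4,$$
and $\lambda'\le c-m$ at real points. Put $\Phi_\mu=e^{\mu x-\lambda(\mu)t}\ell(\mu)$.

Take a real $\nu_1$ with $|\nu_1-\nu_*|\le\delta$, and a point where $0<|U|\le\theta_0$ and $x\ge ct+m+1/\delta$. For $|w|\le\delta$ we can write $\Phi_{\nu_1+w}\cdot G=(\Phi_{\nu_1}\cdot G)\,e^{E(w)}$, where
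$$E(w)=wx-[\lambda(\nu_1+w)-\lambda(\nu_1)]\,t+\log\frac{\ell(\nu_1+w)\cdot G}{\ell(\nu_1)\cdot G}=\sum_{j\ge1}E_jw^j .$$
By (4.3), the logarithm is holomorphic and bounded by 1. Cauchy's estimates give $E_1\ge m(1+t)$, and $|E_j|\le C(1+t)\delta^{-j}$ for $j\ge2$. Hence $|E_j|\le B^jE_1$ for $j\geq 2$, with $B\ge1/\delta$ independent of the point, of $\nu_1$, and of $\sigma,\eta,\rho$.

Define $w(\zeta)$ near 0 by
$$w=\zeta+\sum_{j\ge2}B^jw^j,\qquad w(0)=0.$$
Iterating this equation shows that the Taylor coefficients of $w(\zeta)$ are nonnegative. Fix $\zeta_0>0$ inside its disc of convergence, with $w_0=w(\zeta_0)<1/B$. Now
$$E(w(\zeta))=E_1\zeta+\sum_{j\ge2}(E_j+B^jE_1)\,w(\zeta)^j .$$
Therefore *$\Phi_{\nu_1+w(\zeta)}\cdot G$ has nonnegative Taylor coefficients in $\zeta$* at every such point.

Set $\nu_1=\nu_*-w_0/2$ and $\nu_2=\nu_*+w_0/2$. Since $\lambda'<c_\#$, we have $\lambda(\nu_1)>c_\#\nu_1$ and $\lambda(\nu_2)<c_\#\nu_2$. Choose, in this order:

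- $\nu_3\in(\nu_*,\nu_2)$ with $c_\#\nu_3>\lambda(\nu_2)$;
- $\sigma\in(0,1)$ with $q\nu_3<\nu_2$;
- $c_1$ with $c_\#<c_1<\min\{\lambda(\nu_1)/\nu_1,\ \Lambda(\nu_3)/\nu_3\}$;
- $\theta\le\theta_0$ such that $|G|\le\epsilon(\nu_*,c_1)|U|$ whenever $|U|\le\theta$.

**Step 2: the oscillatory mode is generically present.** Let $\Pi_f(\mu)$ be the spectral projection for $\lambda_f$. On the curve $\mu=\nu+ik(\nu)$, define
$$a(\mu)=e_1\cdot\Pi_f(\mu)\Big[\hat U_0(\mu)+\int_0^\infty e^{-\lambda_f(\mu)t}\,\hat G(\mu,t)\,dt\Big]. \tag{4.4}$$
We show that $a\neq0$ at some large $\nu$, for an open dense set of $U_0$.

Let $d$ be the largest diffusion constant. Gronwall's inequality gives $\|U(t)\|\le Ce^{(d\nu^2+L)t}\|U_0\|$ in $X_\nu$ and $L^1_\nu$, with $C,L$ independent of $\nu$. Gershgorin's theorem gives $\Lambda(\nu)\ge d\nu^2-L$, after enlarging $L$.

Split $J(\nu)=\iint e^{\nu x-\Lambda(\nu)t}|G|\,dx\,dt$ at $t=\tau\le1$. The early part is at most $C\tau\|U_0\|_{L^1_\nu}$. For the late part we use
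$$\int e^{\nu x}|U|^q\,dx\le\|U\|_{X_{\nu/q}}^{q-1}\|U\|_{L^1_{\nu/q}}\le Ce^{\nu R}e^{(d\nu^2/q+qL)t}.$$
For large $\nu$ the late part is thus at most $Ce^{\nu R-m\tau\nu^2}$.

So for all $\nu$ beyond a value independent of $U_0\in\mathcal D_R$, the integral (4.4) converges and is continuous in $U_0$. For $U_0\not\equiv0$ we have $\|U_0\|_{L^1_\nu}\ge me^{-\nu R}$. Since $\tau$ is arbitrary,
$$J(\nu)=o\big(\|U_0\|_{L^1_\nu}\big)\qquad(\nu\to\infty).$$

By (H2), the row $e_1\cdot\Pi_f$ is a nonzero multiple of a unit left eigenvector $\ell_f$. Choose $\nu_j\to\infty$ along which $\ell_f$ converges, and an index $i$ for which the $i$-th component of the limit is nonzero.

Suppose that $U_0$ is a nonnegative multiple of $e_i$ near the right end of its support. The weight $e^{\nu x}$ concentrates there, and $k$ is bounded. Hence $|\ell_f\cdot\hat U_0|\ge m\|U_0\|_{L^1_\nu}$ along the sequence, and $a\ne0$ for large $j$.

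Such initial conditions are dense in $\mathcal D_R$, and their definition does not involve the damping. The condition that $a\ne0$ at some large $\nu$ is open. From now on let $U_0$ satisfy this condition, and suppose that (4.2) fails.

**Step 3: decay ahead of the front.** There is then $x_*\ge m+1/\delta$ such that $|U|\le\theta$ on
$$S=\{(x,t):t\ge0,\ x\ge ct+x_*\}.$$
Lemma 2 gives
$$|U|\le C\min\big(1,e^{-\nu_*(x-c_1t)}\big). \tag{4.5}$$
In particular, $|G|/|U|$ is arbitrarily small far enough ahead of $x=c_1t$.

Given $\nu\ge\nu_3$, choose $\nu'\in(\nu_*,\nu)$ with $q\nu'>\nu$. Then choose $c'$ with
$$\max\{c_1,\Lambda(\nu')/\nu'\}<c'<\Lambda(\nu)/\nu .$$
Lemma 2 gives $|U|\le C\min(1,e^{-\nu'(x-c't)})$. Hence
$$\int e^{\nu x}|G|\,dx\le Ce^{\nu c't},\qquad \nu c'<\Lambda(\nu), \tag{4.6}$$
and the same bound holds for nearby weights.

So (4.4) is holomorphic near each point of the curve with $\nu\ge\nu_3$. By Step 2 it does not vanish identically, so its zeros on the curve are isolated. We fix $\nu\in[\nu_3,\nu_2/q)$ for which $a(\mu)\ne0$ at $\mu=\nu+ik(\nu)$.

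**Step 4: the negative part of $u$ is small.** We adapt the Pringsheim–Landau argument on singularities of transforms of positive functions, which Diekmann and Kaper [16] applied to traveling waves.

For $\mu'\in\Delta$ we have $\frac d{dt}\int\Phi_{\mu'}\cdot U\,dx=\int\Phi_{\mu'}\cdot G\,dx$. If $\mu'$ is real and near $\nu_1$, then $\mu'<\nu_*$ and $\lambda(\mu')>c_1\mu'$. By (4.5), $\int\Phi_{\mu'}\cdot U\,dx\to0$ as $t\to\infty$. Therefore
$$\iint_S\Phi_{\mu'}\cdot G=-\ell(\mu')\cdot\hat U_0(\mu')-\iint_{S^c}\Phi_{\mu'}\cdot G, \tag{4.7}$$
where $S^c$ is the complement of $S$ in $t\ge0$. The right side is holomorphic throughout the interior of $\Delta$, since $\operatorname{Re}\lambda(\mu')>c\operatorname{Re}\mu'>0$.

Put $\mu'=\nu_1+w(\zeta)$. By Step 1 and Tonelli's theorem, for $0\le\zeta\le\zeta_0$ the left side is a power series in $\zeta$ with nonnegative coefficients, whose sum may a priori be infinite. For small $\zeta$ it equals the right side, which is holomorphic on a neighborhood of $|\zeta|\le\zeta_0$. The coefficients must agree, so the series converges at $\zeta_0$. That is,
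$$\iint_S\Phi_{\nu_2}\cdot G<\infty .$$

On $S$, (4.3) shows that $\ell(\nu_2)\cdot G\ge m(|U|^2+g(u))$. This dominates a positive multiple of $(u^-)^q$. The region $S^c$ contributes a finite amount. Hence
$$\iint e^{\nu_2x-\lambda(\nu_2)t}(u^-)^q\,dx\,dt<\infty .$$
Our choices give $\nu<\nu_2/q$ and $\Lambda(\nu)>\lambda(\nu_2)>0$. Hölder's inequality on $x\ge0$, and boundedness on $x\le0$, yield
$$\iint e^{\nu x-\Lambda(\nu)t}\,u^-\,dx\,dt<\infty. \tag{4.8}$$

**Step 5: contradiction.** Write $\tilde f(\mu,s)=\iint e^{\mu x-st}f\,dx\,dt$. By (4.6) and Lemma 2(a), $\tilde U$ converges absolutely for $\operatorname{Re}\mu=\nu$ and $\operatorname{Re}s>\Lambda(\nu)$, and
$$\tilde U(\mu,s)=(s-\mathcal A(\mu))^{-1}\big[\hat U_0(\mu)+\tilde G(\mu,s)\big].$$
By (4.6), the bracket is holomorphic in $s$ across the line $\operatorname{Re}s=\Lambda(\nu)$.

At the point $\mu$ fixed in Step 3, it follows that $h\,\tilde u(\mu,\lambda_f+h)\to a(\mu)\ne0$ as $h\downarrow0$. On the other hand, $|u|=u+2u^-$ gives
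$$|\tilde u(\mu,\lambda_f+h)|\le\tilde u(\nu,\Lambda(\nu)+h)+2\,\widetilde{u^-}(\nu,\Lambda(\nu)+h).$$
The first term stays bounded because $\Lambda(\nu)$ is not an eigenvalue of $\mathcal A(\nu)$. The second stays bounded by (4.8). This contradiction proves (4.2). □

## V. An Open Set of Structurally Unstable Equations

It remains to show that the unperturbed speed can lie below $c_\#$ throughout an open set. Let $U=(u,z_1,z_2)$, $D=\mathrm{diag}(1,7,7)$, and
$$F^0(U)=\big(u+z_1-u^3,\ \ -z_1-12z_2,\ \ 12z_1-z_2\big). \tag{5.1}$$
This field points strictly into the cylinder $\mathcal C=\{|u|\le2,\ |z|\le1\}$. The cylinder is therefore invariant for all nearby reaction terms, with or without (4.1).

The eigenvalues of the symbol are $\mu^2+1$ and $7\mu^2-1\pm12i$. For real $\mu>0$ their real parts cross at $1/\sqrt3$, corresponding to the speed $4/\sqrt3=2.309\ldots$. With $z\equiv0$, (5.1) has the usual pulled front of speed 2.

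*Theorem* E. For every $\epsilon>0$ there are $\delta>0$ and a $C^2$-neighborhood $\mathcal N$ of $F^0$, among reaction terms vanishing at 0, such that every $F\in\mathcal N$ has the following properties.

(i) Every physical initial condition in $\mathcal C$ gives $\bar c\le2+\epsilon$.

(ii) (H1) and (H2) hold, with $c_\#>4/\sqrt3-\epsilon$.

(iii) After any Lipschitz perturbation with $|\delta F|\le\delta|U|$, every such initial condition gives $\bar c\le4/\sqrt3+\epsilon$.

Moreover, (H3) holds on a nonempty open subset of $\mathcal N$. □

Take $\epsilon=0.005$. On this open subset, Theorem D shows that arbitrarily weak damping raises $\bar c$ from below 2.01 to above 2.3. Part (iii) shows that the threshold in Theorem D is sharp, up to the tolerance $\epsilon$.

For (i) we split the solution into two parts that are controlled in different weights. This idea, and the triangular form of (5.1), follow [14]. Here we must allow couplings in every direction and initial conditions far from any front.

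*Proof.* Let $F$ be $\delta$-close to $F^0$ in $C^2$. The real and oscillatory eigenvalues of the unperturbed symbol collide only where $\mu^2=1/3\pm2i$. At these points $|\operatorname{Re}\mu|>1.08$ and $|\operatorname{Im}\mu|>0.9$. Hence they are separated by at least $m(1+|\mu|^2)$ on both strips
$$\Sigma_1=\{|\operatorname{Re}\mu|\le1.05\},\qquad \Sigma_2=\{|\operatorname{Im}\mu|\le1/2\}.$$

**Proof of (ii).** On $\Sigma_2$ the three eigenvalues of $\mathcal A(\mu)$ are simple and holomorphic. They and their eigenvectors differ from the unperturbed ones by $O(\delta)$.

For every complex $\mu$, the eigenvalues move by at most $C\sqrt\delta$. To see this, conjugate by a diagonal matrix that scales the entry coupling $z_1$ to $u$ down to $\sqrt\delta$. The symbol is then within $C\sqrt\delta$ of a normal matrix with the unperturbed eigenvalues.

So the maximum defining $\Lambda(\nu)$ is attained in $|k|\le1/4$. There, Cauchy's estimates show that each real part is strictly concave in $k$.

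By conjugation symmetry, the real branch $\lambda$ has its maximum at $k=0$. The branch $\lambda_f\approx7\mu^2-1+12i$ has its maximum $\Lambda_f(\nu)$ at a continuous $k(\nu)=O(\delta)$, and the conjugate branch has the same maximum. Thus $\Lambda=\max(\lambda,\Lambda_f)$, where $\lambda$ and $\Lambda_f$ are $O(\delta)$-close in $C^1$ to $\nu^2+1$ and $7\nu^2-1$.

They cross once, at $\nu_*=1/\sqrt3+O(\delta)$. There $c_\#=4/\sqrt3+O(\delta)$ and $\lambda'=2/\sqrt3+O(\delta)$, and the left eigenvector has nonzero first component. This gives (H1).

For $\nu>\nu_*$ we have
$$\nu\Lambda_f'-\Lambda_f=7\nu^2+1+O(\delta(1+\nu))>0,$$
and the only real eigenvalue of $\mathcal A(\nu)$ is $\lambda(\nu)<\Lambda(\nu)$. The eigenvector $r$ for $\lambda_f$ can be normalized so that $(r_2,r_3)\approx(1,-i)$. Its first equation reads
$$(\lambda_f-\mu^2-A_{11})\,r_1=A_{12}r_2+A_{13}r_3\approx1,$$
so $r_1\ne0$. This gives (H2).

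Finally, (H3) is an open condition, and it holds for $F^0+\delta'|U|^2e_1$ with small $\delta'>0$.

**Proof of (i) and (iii).** We treat both at once, with the parameters
$$(j,\nu_b,c)=(2,\ \tfrac12,\ 2+\epsilon)\ \text{ for (i)},\qquad (j,\nu_b,c)=(1,\ \tfrac1{\sqrt3},\ \tfrac4{\sqrt3}+\epsilon)\ \text{ for (iii)}.$$
Put $\nu_a=j\nu_b$. In both cases
$$\nu_a^2+1<c\nu_a,\qquad 7\nu_b^2-1<c\nu_b, \tag{5.2}$$
and the equation reads $\partial_tU=\mathcal LU+G$, with $G=-u^3e_1+f$ and $|f|\le C\delta|U|^j$.

On $\Sigma_1$, let $\Pi(\mu)$ be the spectral projection for $\lambda(\mu)$, and let $\Pi^0$ be the unperturbed one. Put $\omega=(1+|\mu|^2)^{-1}$. The Riesz integral over a circle of radius $m/(2\omega)$ gives $\Pi-\Pi^0=O(\delta\omega)$. Also $\Pi^0=e_1e_1^{T}+O(\omega)$ and $\Pi^0e_1=e_1$. Consequently the right eigenvector $r$ with first component 1 satisfies
$$r=e_1+O(\delta\omega),\qquad \lambda=\mu^2+A_{11}+O(\delta\omega),\qquad (I-\Pi)e_1=O(\delta\omega). \tag{5.3}$$
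A multiplier that is holomorphic and $O(\omega)$ on $\Sigma_1$ has a kernel bounded by $Ce^{-1.05|x|}$. It therefore acts boundedly on $X_\nu$ for $0\le\nu\le1$.

Let $P$ be the operator with symbol $\Pi$, and put
$$y=e_1\cdot PU,\qquad W=(I-P)U .$$
Then $u=y+W_1$, and $PU$ is obtained from $y$ by the multiplier $r$.

The range of $I-\Pi$ is a graph over the $z$-plane with bounded slope. On it the symbol acts as $7\mu^2$ plus the $z$-block of $(F^0)'(0)$, up to an error $O(\delta)$. The proof of Lemma 2(a), together with (5.2), bounds $e^{t\mathcal L}(I-P)$ on $X_{\nu_b}$ by $Ce^{(c\nu_b-m)t}$. By (5.3), the source term for $W$ satisfies
$$\|(I-P)G\|_{X_\nu}\le C\delta\,\big\||U|^j\big\|_{X_\nu}\qquad(0\le\nu\le1).$$

The equation for $y$ is
$$\partial_ty=\partial_x^2y+y-u^3+f_*,\qquad \|f_*\|_{X_{\nu_a}}\le C\delta\big(\|y\|_{X_{\nu_a}}+\big\||U|^j\big\|_{X_{\nu_a}}\big).$$
If $y$ and $u$ have opposite signs, then $|u|\le|W_1|$. Kato's inequality therefore gives
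$$\partial_t|y|\le\partial_x^2|y|+|y|+C|W|^j+|f_*|. \tag{5.4}$$

With $\xi=x-ct$, let $Y$ and $Z$ be the suprema of $e^{\nu_a\xi}|y|$ and $e^{\nu_b\xi}|W|$ over $0\le t\le t_1$. They are finite. Since $|U|\le3$ and $|U|\le CYe^{-\nu_a\xi}+Ze^{-\nu_b\xi}$, we get
$$|U|\le C(Y^{1/j}+Z)\,e^{-\nu_b\xi}. \tag{5.5}$$
Thus $|U|^j$ is bounded both by $C(Y^{1/j}+Z)e^{-\nu_b\xi}$ and by $C(Y+Z^j)e^{-\nu_a\xi}$.

Apply Duhamel's formula to $W$ and to (5.4), using (5.2). We obtain
$$Z\le C_0+C\delta\,(Y^{1/j}+Z),\qquad Y\le C_0+CZ^j+C\delta Y.$$
Only $C_0$ depends on $U_0$, and no constant depends on $t_1$ or $\delta$.

For small $\delta$, the first inequality gives $Z^j\le C_0'+C\delta Y$. The second then bounds $Y$, and hence $Z$, uniformly in $t_1$. By (5.5) and reflection, $\bar c\le c$. □

## VI. Summary

We asked whether the structural stability of the selected speed extends from one mode to linearly coupled modes. It does not, and the failure occurs on open sets of equations.

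(1) In the two-mode class of Theorem C, the vanishing-cutoff speed is $2\sqrt{\max(\lambda_0,\lambda_K)}$. Cooperative coupling passes the cutoff test. Activator–inhibitor coupling fails it, although every nonzero physical initial condition in the invariant triangle selects the same unperturbed speed.

(2) Admitting only $C^1$-small dampings does not restore the conjecture. Where a real branch meets an oscillatory one, structural stability requires a speed of at least $c_\#$. An open set of three-mode equations violates this requirement.

These results have limits. Theorem C assumes equal diffusion constants. Theorems D and E concern the upper speed $\bar c$, and we have not proved that the three-mode solutions converge to traveling fronts. The damping (4.1) is $C^{1,\sigma}$ but not $C^2$, and it acts at arbitrarily small amplitudes. Finally, none of our counterexamples is a gradient system, and we have not addressed the renormalization group claims of [1].

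## References

[1] L.-Y. Chen, N. Goldenfeld, Y. Oono and G. Paquette, Physica A **204**, 111 (1994); arXiv:cond-mat/9310008.

[2] G. C. Paquette, L.-Y. Chen, N. Goldenfeld and Y. Oono, Phys. Rev. Lett. **72**, 76 (1994).

[3] G. C. Paquette and Y. Oono, Phys. Rev. E **49**, 2368 (1994).

[4] K. N. Chueh, C. C. Conley and J. A. Smoller, Indiana Univ. Math. J. **26**, 373 (1977).

[5] D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978).

[6] E. Brunet and B. Derrida, Phys. Rev. E **56**, 2597 (1997).

[7] F. Dumortier, N. Popović and T. J. Kaper, Nonlinearity **20**, 855 (2007); R. D. Benguria, M. C. Depassier and M. Loss, arXiv:1010.3044.

[8] D. Panja and W. van Saarloos, arXiv:cond-mat/0204131.

[9] W. van Saarloos, Phys. Rep. **386**, 29 (2003), Section 2.8.3.

[10] H. F. Weinberger, M. A. Lewis and B. Li, J. Math. Biol. **55**, 207 (2007).

[11] M. Holzer, Physica D **270**, 1 (2014); arXiv:1409.8641.

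[12] G. Faye, M. Holzer and A. Scheel, Nonlinearity **30**, 2403 (2017).

[13] G. Faye and G. Peltier, Commun. Math. Sci. **16**, 441 (2018).

[14] G. Faye, M. Holzer, A. Scheel and L. Siemer, *Invasion into remnant instability: a case study of front dynamics*, arXiv:2009.02106.

[15] M. Avery, M. Holzer and A. Scheel, *Selection mechanisms in front invasion*, arXiv:2512.07764.

[16] O. Diekmann and H. G. Kaper, Nonlinear Anal. **2**, 721 (1978).
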